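\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\kk{\mathfrak k}
\newcommand\cc{\mathfrak c}
\newcommand\s{\mathfrak s}
\newcommand\n{\mathfrak n}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\rr{\mathfrak r}
\newcommand\jj{\mathfrak j}
\newcommand\uu{\mathfrak u}
\newcommand\so{\mathfrak{so}}
\newcommand\spl{\mathfrak{sl}}
\newcommand\heis{\mathfrak{heis}}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\VV{\mathbb V}
\newcommand\Hom{\mathrm{Hom}}
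\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title[Totally Yang--Mills homogeneous spaces]{Pseudo-Riemannian homogeneous spaces over which every invariant connection is Yang--Mills}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call a pseudo-Riemannian homogeneous space $G/K$ totally Yang--Mills if every $G$-invariant connection with compact structure group over it is Yang--Mills. D.~The proved that two of the eight classes of 4-dimensional non-reductive spaces have this property. We give a necessary and sufficient condition for it in every dimension and signature, with no hypothesis on $K$. A non-reductive Lorentzian space is shown to be totally Yang--Mills iff all such connections are flat, and for connected $K$ these spaces are classified in all dimensions. In every other indefinite signature there are, from dimension 5 on, non-reductive examples on which every connected compact semi-simple group occurs as holonomy. In dimension 4 we solve the reduced equations on all eight classes and find exactly those Lie groups, compact or not, for which The's conclusion holds. Three questions posed by The are answered.
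\end{abstract}

\maketitle

\section{Introduction}

When a Lie group $G$ acts transitively by isometries, the Yang--Mills equations for $G$-invariant gauge fields reduce to finitely many cubic equations. Sometimes the symmetry forces these equations to hold. The classical instance is the canonical connection over a Riemannian symmetric space, treated by Harnad, Tafel \& Shnider \cite{HTS}. That result concerns one distinguished connection on each bundle. It also relies on the base $G/K$ being {\em reductive}, i.e.\ on the existence of an $Ad(K)$-invariant complement to $\kk$ in $\g$.

Fels \& Renner \cite{FR} showed that non-reductive pseudo-Riemannian spaces with $K$ connected first appear in dimension 4, where they form eight classes A1--A5, B1--B3. D.~The \cite{The} studied homogeneous principal fibre bundles (PFB) $P_\lambda=G\times_\lambda H$ over these spaces, with $H$ compact semi-simple. He found that an invariant connection can exist for a nontrivial homomorphism $\lambda:K\to H$ only in classes A5 and B3. His main theorem \cite[Theorem 1.1]{The} says that in these two classes {\em all} invariant connections are Yang--Mills. Over A5, which is Lorentzian, the connection is unique and flat. Over B3, of signature $(2,2)$, it need not be flat. The proof is a case-by-case calculation, and \cite[\S5]{The} asks what happens in general:
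\begin{itemize}
\item[(Q1)] Does the existence of an invariant connection on $P_\lambda$ imply $\lambda$-reductivity (see Section \ref{s:can}), and so provide a canonical connection?
\item[(Q2)] Over non-reductive spaces of higher dimension, is it still true that all invariant connections on nontrivial homogeneous PFB are Yang--Mills?
\item[(Q3)] Do such spaces carry non-flat connections which are {\em universal}, i.e.\ solve the Euler--Lagrange equations of every $G$-invariant Lagrangian?
\end{itemize}

Later work has clarified the geometry of the base. Lorentzian isotropy algebras and the tensors they preserve are studied in \cite{ACG,GL} and, in dimension 4, in \cite{GGRV}. Schr\"odinger spacetimes provide non-reductive spaces in higher dimensions \cite{SYY,DL}, and null Yang--Mills fields solving large families of field equations are studied in \cite{Kuch}. We know of no earlier extension of The's theorem.

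Let us call $G/K$, with a given invariant metric, {\em totally Yang--Mills} if every invariant connection on every homogeneous PFB over it with compact structure group is Yang--Mills. Every compact Lie group embeds in some $SO(N)$, so it makes no difference to admit only semi-simple structure groups. The's theorem thus says that A5 and B3 are totally Yang--Mills. Our purpose is to characterize all spaces with this property.

The answer is governed by a subspace $E\subset(\g/\kk)^*$. It is the largest $K$-submodule whose associated vector bundle has an invariant positive-definite fibre metric and an invariant connection preserving it. Section \ref{s:can} constructs $E$ algebraically, together with a canonical connection $D$, its curvature $R$, a tautological $E^*$-valued 1-form $\theta$, and $\Theta=d_D\theta$. Our main result is the following (see Section \ref{s:YM}).

\begin{theorem}\label{t:main}
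Let $G/K$ be a pseudo-Riemannian homogeneous space of any dimension and signature, reductive or not, with $K$ not necessarily connected. The following are equivalent:
\begin{enumerate}
\item $G/K$ is totally Yang--Mills.
\item The single test connection of Definition \ref{d:test} is Yang--Mills.
\item $E$ is totally null (possibly zero) or one-dimensional, and
\[
D^iR_{ij}=0,\qquad D^i\Theta_{ij}=R_{ij}\cdot\theta^i,\qquad D^i(\theta_i\wedge\theta_j)+\theta^i\wedge\Theta_{ij}=0 .
\]
\end{enumerate}
\end{theorem}

Condition (3) involves neither a bundle nor a structure group, and none of its four parts can be omitted (Remark \ref{r:indep}). In Lorentzian signature we solve it (see Theorems \ref{t:lor}, \ref{t:flat} and \ref{t:list}).

\begin{theorem}\label{t:mainlor}
A Lorentzian space $G/K$ of dimension $n$ is totally Yang--Mills iff $E=0$, or $\dim E=1$ and $d\theta=0$. If it is non-reductive, this happens iff all invariant connections with compact structure group are flat. For connected $K$, the non-reductive examples form two families:
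\begin{itemize}
\item[(I)] $\g=\rr\ltimes(\spl(2,\R)\ltimes\heis(2m-5))$ with $m\ge4$ and $n\in\{m,m+1\}$, where $G/K$ is locally $AdS_m\times\R^{n-m}$;
\item[(II)] $\g=\rr\ltimes(\R^{n-3}\ltimes\R^{1,n-2})$ with $n\ge5$, where $G/K$ is flat or locally $AdS_n$.
\end{itemize}
The subalgebras $\rr$ and $\kk$ which occur are listed in Theorem \ref{t:list}.
\end{theorem}

Here $\heis$ is the Heisenberg algebra and $AdS$ is anti-de Sitter space. Class A5 is the case $n=4$ of family (I). We also determine the exact range of each phenomenon in The's theorem (see Section \ref{s:ex}).

\begin{theorem}\label{t:range}
Let $1\le p\le q$ and $n=p+q\ge4$. Consider non-reductive spaces $G/K$ of signature $(p,q)$ with $K$ connected, and compact structure groups.
\begin{enumerate}
\item There is always a space over which invariant connections are unique and flat, and exist for some nontrivial $\lambda$.
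\item There is a totally Yang--Mills space with a non-flat invariant connection iff $p\ge2$.
\item There is a totally Yang--Mills space with an invariant connection of non-abelian holonomy algebra iff $p\ge2$ and $n\ge5$. In that range every connected compact semi-simple group occurs as holonomy group.
\item There is a space with an invariant connection which is not Yang--Mills, on some $P_\lambda$ with $\lambda$ nontrivial, iff $n\ge5$. In that range every $H$ of positive dimension occurs.
\end{enumerate}
\end{theorem}

So the answer to (Q2) is negative in every dimension $n\ge5$ and every indefinite signature. The answers to (Q1), for compact $H$, and to (Q3) are positive (Proposition \ref{p:can} and Example \ref{e:univ}).

Finally, we strengthen The's results in dimension 4 itself. Theorem \ref{t:four} lists the invariant Yang--Mills connections over all eight classes; the equations for A1--A3 and B1 were not solved in \cite{The}. Theorem \ref{t:groups} replaces the hypothesis that $H$ be compact semi-simple by a condition on $\h$ which is necessary and sufficient.

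\section{Gauge theory on homogeneous principal fibre bundles}

Throughout, $M=G/K$ is connected of dimension $n\ge2$, and $\mu=\ip\cdot\cdot$ is an invariant metric. We put $V=\g/\kk$ and identify $V^*$ with $V$ by $\mu$. From Section \ref{s:lor} on we assume, as in \cite{FR}, that $\kk$ acts faithfully on $V$. Except in Section \ref{s:groups}, $H$ is a compact Lie group.

\subsection{Wang maps and bounded vectors}

Every homogeneous PFB is of the form $P_\lambda$ \cite{HSV}. By Wang's theorem \cite{Wang}, its invariant connections correspond to {\em Wang maps}, the $K$-equivariant linear maps $W:\g\to\h$ with $W|_\kk=\lambda_*$. The curvature is
\[
F(x,y)=[Wx,Wy]-W[x,y],
\]
and $W$ is Yang--Mills iff the current $J_j=\nabla^iF_{ij}$ vanishes.

The Levi-Civita connection has the Wang map $\Lambda:\g\to\so(V)$ given by
\[
2\ip{\Lambda(x)y}{z}=\ip{[x,y]}{z}-\ip{[y,z]}{x}+\ip{[z,x]}{y}.
\]
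The covariant derivative of an invariant $\h$-valued tensor $\varphi$ is
\begin{equation}\label{e:nabla}
\nabla_x\varphi=\Lambda(x)\cdot\varphi+[Wx,\varphi].
\end{equation}
All derivatives below can therefore be computed from the structure constants.

For a finite-dimensional $K$-module $T$, let $T_b$ be the submodule of vectors with bounded orbit. Then $K$ acts on $T_b$ through a relatively compact group, so $T_b$ has an invariant positive-definite inner product. In particular $T_b$ is completely reducible, and it is killed by any element of $\kk$ whose eigenvalues on $T$ are real. Equivariant maps preserve boundedness. Viewing an invariant element of $T\otimes\h$ as a map $\h^*\to T$, we get
\begin{equation}\label{e:bdd}
(T\otimes\h)^K\subset T_b\otimes\h .
\end{equation}

\subsection{Canonical connections}\label{s:can}

Consider the $Ad(K)$-invariant ideal
\[
\kk_1=\{x\in\kk \mid \xi(x)=0\text{ for all }\xi\in(\g^*)_b\}.
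\]
Restriction $(\g^*)_b\to(\kk/\kk_1)^*$ is surjective, and by complete reducibility it has an equivariant right inverse. Fix one. Its transpose is an equivariant map $\kappa_1:\g\to\kk/\kk_1$ extending the projection of $\kk$.

\begin{definition}
A homomorphism from $K$ to a compact Lie group, or an orthogonal $K$-module, is {\em admissible} if its differential kills $\kk_1$. We put
\[
E=\{\xi\in(V^*)_b\mid\kk_1\cdot\xi=0\},
\]
and define the surjection $\theta:\g\to V\to E^*$ by $\theta(x)(\xi)=\xi(x)$.
\end{definition}

Let $\kk_0\supset\kk_1$ be the intersection of the kernels of $\lambda_*$ over all admissible $\lambda$. Finitely many $\lambda$ suffice, so $\kk_0$ is the kernel of the action of $\kk$ on a single admissible module $T_0$. Put $\cc=\kk/\kk_0$, and let $\kappa:\g\to\cc$ be induced by $\kappa_1$.

If $K$ is connected, $\kk_0$ is the Lie algebra of the closed subgroup generated by $\exp\kk_1$. Indeed, the quotient of $K$ by that subgroup has a bi-invariant Riemannian metric. It is therefore the product of a compact group and a vector group, and maps to a compact group with discrete kernel.

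Following \cite{The}, call $G/K$ {\em $\lambda$-reductive} if $\g=\kk\oplus\s$ with $Ad(K)\s\subset\ker\lambda_*\oplus\s$.

\begin{prop}\label{p:can}
$P_\lambda$ has an invariant connection iff $\lambda$ is admissible, iff $G/K$ is $\lambda$-reductive. In that case its Wang maps are exactly
\begin{equation}\label{e:wang}
W=\lambda_*\circ\kappa+\phi\circ\theta,\qquad\phi\in\Hom_K(E^*,\h).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{e:bdd} a Wang map lies in $(\g^*)_b\otimes\h$, so $\lambda_*(\kk_1)=W(\kk_1)=0$. If $\lambda$ is admissible, any complement $\s$ to $\kk_0$ in $\ker\kappa$ shows that $G/K$ is $\lambda$-reductive. If $G/K$ is $\lambda$-reductive, extending $\lambda_*$ by zero on $\s$ gives a Wang map, as observed in \cite{The}.

For admissible $\lambda$, $\lambda_*\circ\kappa$ is a Wang map, and the others differ from it by elements of $\Hom_K(V,\h)$. The transpose $\h^*\to V^*$ of such an element has admissible image, which lies in $E$.
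\end{proof}

This answers (Q1). One choice of $\kappa$ gives a canonical connection on all admissible bundles at once.

\subsection{The Yang--Mills equations}\label{s:YM}

The map $\kappa$ defines an invariant connection $D$ on $G\times_KT$ whenever $\kk_0$ acts trivially on $T$. Equivariant maps between such modules are parallel. We couple $D$ to the Levi-Civita connection. The curvature $R$ and the form $\Theta=d_D\theta$ are
\[
R(x,y)=[\kappa x,\kappa y]-\kappa[x,y],\qquad
\Theta(x,y)=\kappa x\cdot\theta y-\kappa y\cdot\theta x-\theta[x,y].
\]
Define invariant 1-forms with values in $\cc$, $E^*$ and $\Lambda^2E^*$ respectively by
\[
C^0_j=D^iR_{ij},\qquad C^1_j=D^i\Theta_{ij}-R_{ij}\cdot\theta^i,\qquad
C^2_j=D^i(\theta_i\wedge\theta_j)+\theta^i\wedge\Theta_{ij}.
\]
Here $i,j$ are tangent indices and the wedge is taken in $E^*$.

The connection \eqref{e:wang} has curvature $F_{ij}=\lambda_*R_{ij}+\phi\Theta_{ij}+[\phi\theta_i,\phi\theta_j]$ and current $J_j=D^iF_{ij}+[\phi\theta^i,F_{ij}]$. Write $\phi^{(2)}(a\wedge b)=[\phi a,\phi b]$. Since $\lambda_*$ and $\phi$ are parallel and $\phi$ is equivariant,
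\begin{equation}\label{e:J}
J_j=\lambda_*C^0_j+\phi\, C^1_j+\phi^{(2)}C^2_j+[\phi\theta^i,[\phi\theta_i,\phi\theta_j]] .
\end{equation}

On any space with a symmetric bilinear form we let bivectors act by
\begin{equation}\label{e:wedge}
(a\wedge b)v=\ip av b-\ip bv a,\qquad [A,a\wedge b]=Aa\wedge b+a\wedge Ab .
\end{equation}

\begin{definition}\label{d:test}
Give $E^*$ an invariant positive-definite inner product. Let $T_1=E^*\oplus\R e$, where $e$ is a $K$-fixed unit vector orthogonal to $E^*$, and let $\phi_1(a)=e\wedge a\in\so(T_1)$. The {\em test connection} is \eqref{e:wang} for $H=O(T_0\oplus T_1\oplus T_1)$, the natural $\lambda$, and the block diagonal map $\phi=(0,\phi_1,2\phi_1)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{t:main}]
Clearly (1) implies (2). Assume (3). The tensor $\sigma=\theta^i\otimes\theta_i\in S^2E^*$ is the restriction of $\mu$ to $E$. The last term of \eqref{e:J} vanishes if $\sigma=0$ or $\dim E=1$, and the others vanish by hypothesis. This gives (1).

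Assume (2). The first block of the current is the image of $C^0$ in $\so(T_0)$. As $\cc$ acts faithfully on $T_0$, we get $C^0=0$. By \eqref{e:wedge}, $[\phi_1a,\phi_1b]=a\wedge b$. So $\phi_1$ and $\phi_1^{(2)}$ are isomorphisms onto the two summands of
\[
\so(T_1)=(e\wedge E^*)\oplus\so(E^*).
\]
Let $C^3$ be the last term of \eqref{e:J} for $\phi_1$; it takes values in the first summand. The remaining blocks give
\[
t\,\phi_1C^1+t^2\phi_1^{(2)}C^2+t^3C^3=0\qquad(t=1,2).
\]
Hence $C^1$, $C^2$ and $C^3$ vanish.

Choose an orthonormal basis $a_\alpha$ of $E^*$ with $\sigma=\sum\sigma_\alpha a_\alpha\otimes a_\alpha$. For $\alpha\neq\beta$ we have $[\phi_1a_\alpha,[\phi_1a_\alpha,\phi_1a_\beta]]=-\phi_1a_\beta$. Since $\theta$ is onto, $C^3=0$ says that $\sum_{\alpha\ne\beta}\sigma_\alpha=0$, i.e.\ $\sigma_\beta=\mathrm{tr}\,\sigma$, for all $\beta$. Summing over $\beta$ gives $(\dim E-1)\,\mathrm{tr}\,\sigma=0$. Thus $\dim E=1$ or $\sigma=0$.
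\end{proof}

\section{Lorentzian homogeneous spaces}\label{s:lor}

In this section $\mu$ has signature $(-+\cdots+)$, and $L\subset O(V)$ is the real Zariski closure of the linear isotropy group.

\subsection{The isotropy group}

The first lemma is a variant of the known descriptions of subalgebras of the Lorentz algebra \cite{BI,ACG}.

\begin{lemma}\label{l:types}
Suppose $L$ is not compact. Then there are an $L$-invariant orthogonal decomposition $V=V_1\oplus Z$, with $Z$ positive-definite, and a closed connected normal subgroup $Q\subset L$, with $L/Q$ compact, whose Lie algebra $\q$ is one of
\[
{\rm(S)}\ \ \so(V_1),\ \dim V_1\ge2;\qquad
{\rm(H)}\ \ \R\,\ell\wedge\ell'\oplus\n;\qquad
{\rm(P)}\ \ \n .
\]
In the last two types, $\ell,\ell'\in V_1$ are null with $\ip\ell{\ell'}=1$, their orthogonal complement $U$ in $V_1$ is nonzero, and $\n=\ell\wedge U$.
\end{lemma}

\begin{proof}
By \cite{Mos}, $L=L_1\ltimes N$, where $N$ is the unipotent radical and $L_1$ is algebraic and completely reducible.

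Suppose $N\ne1$. The fixed space $V^N$ is degenerate, since otherwise $N$ would fix a nonzero vector in its orthogonal complement. Its radical is an $L$-invariant null line $\R\ell$. The group $L_1$ preserves a complement $U'$ to $\R\ell$ in $\ell^\perp$, and hence the second null line $\R\ell'$ of $U'^\perp$. So $L_1\subset\R^*\times O(U')$. The unipotent group $N$ acts trivially on $\R\ell$ and on the Euclidean space $\ell^\perp/\R\ell$. Its Lie algebra is therefore $\ell\wedge U$ for an $L_1$-invariant $U\subset U'$. Put $Z=U'\cap U^\perp$. If $L_1$ is compact we have (P). Otherwise some element of $L_1$ has a nontrivial boost as its hyperbolic part. Being algebraic, $L_1$ then contains $\exp(\R\,\ell\wedge\ell')$, and we have (H).

Suppose $N=1$. By \cite[\S2]{ACG}, a completely reducible subalgebra of $\so(V)$ which fixes no timelike vector lies in some $\so(V_1)\oplus\so(Z)$, with $V_1$ Lorentzian. It projects onto $\so(V_1)$, and contains $\so(V_1)$ if $\dim V_1\ge3$. If $\dim V_1=2$, then $L$ contains the boosts as before. Finally $Z$ is the space of bounded vectors for the identity component of $L$, so it is $L$-invariant. This is (S).
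\end{proof}

\begin{lemma}\label{l:E}
A tensor over $V$ is bounded iff it is killed by $\q$. In types (S) and (H) this holds iff it is killed by $\so(V_1)$. We have $E=V$ if $L$ is compact, $E=Z$ in types (S) and (H), and $E=\R\ell\oplus Z$ in type (P).
\end{lemma}

\begin{proof}
For a tensor module $T$, the group $L$ preserves $T_b$ and its invariant inner product. Since $\q$ is spanned by elements with real eigenvalues, it kills $T_b$. The converse holds because $L/Q$ is compact. In type (H), for $0\neq u\in U$ the elements $\ell\wedge u$, $\ell\wedge\ell'$, $\ell'\wedge u$ span a copy of $\spl(2,\R)$. A tensor killed by the first two is killed by the third, and these copies generate $\so(V_1)$.

The spaces listed for $E$ are thus equal to $V_b$, and it remains to see that they are admissible. A definite invariant subspace of $V$ is admissible by Proposition \ref{p:can}, because the Levi-Civita connection projects to an invariant metric connection on the corresponding subbundle. If $L$ is compact, $V$ is a sum of two such subspaces. In type (P), $K$ acts on $\R\ell$ by $\pm1$.
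\end{proof}

\subsection{Yang--Mills connections}

If $\dim E=1$, then $K$ acts on $E$ by $\pm1$. Locally $\theta$ is then an ordinary 1-form, with $\Theta=d\theta$ and $C^1_j=\nabla^i\Theta_{ij}$.

\begin{theorem}\label{t:lor}
A Lorentzian space $G/K$ is totally Yang--Mills iff $E=0$, or $\dim E=1$ and $d\theta=0$.
\end{theorem}

\begin{proof}
Totally null subspaces have dimension at most one. So by Theorem \ref{t:main} the property fails if $\dim E\ge2$. If $E=0$ it holds, since $J\in\Hom_K(V,\h)=0$. Let $\dim E=1$. By Lemma \ref{l:E} there are two cases.

\smallskip
{\em Type (S) or (H), with $\dim Z=1$.} Normalize $\theta$ to unit length. Let $F$ be an invariant 2-form with values in an admissible module carrying an invariant connection. The 1-form $F_{ij}\theta^j$ is a multiple of $\theta$, by the definition of $E$. It vanishes on contraction with $\theta^i$, so it is zero. Likewise $\nabla^iF_{ij}$ is a multiple of $\theta$. Taking the divergence of $F_{ij}\theta^j=0$ identifies the multiple:
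\begin{equation}\label{e:space}
\nabla^iF_{ij}=-\tfrac12F_{kl}\Theta^{kl}\,\theta_j .
\end{equation}
If $\Theta=0$, all invariant connections are therefore Yang--Mills. Conversely, if $C^1=0$, then \eqref{e:space} with $F=\Theta$ gives $\Theta_{kl}\Theta^{kl}=0$. But $\Theta$ is $\so(V_1)$-invariant. It is zero if $\dim V_1\ge3$, and a multiple of the area form of $V_1$ if $\dim V_1=2$. Hence $\Theta=0$.

\smallskip
{\em Type (P), with $Z=0$.} Here $\theta=\ell$. Put $N_u=\ell\wedge u$ for $u\in U$, so that
\begin{equation}\label{e:N}
N_u\ell'=u,\qquad N_uu'=-\ip u{u'}\ell,\qquad N_u\ell=0 .
\end{equation}
The stabilizer of $\R\ell$ in $\so(V)$ is $\p=\R\,\ell\wedge\ell'\oplus\so(U)\oplus\n$. If $B\in\p$ has $B\ell=\beta\ell$ and $\so(U)$-component $B_0$, then
\begin{equation}\label{e:BN}
[B,N_u]=\ell\wedge(\beta u+B_0u).
\end{equation}
An element of $\so(V)$ commuting with $\n$ preserves $V^N=\R\ell$, so by \eqref{e:BN} it lies in $\n$. Thus the bounded 2-forms are the elements of $\n$.

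The map $\nabla\ell:V\to\ell^\perp$ is bounded, hence $\n$-equivariant. Write $\nabla_{\ell'}\ell=w+c\ell$ with $w\in U$. By \eqref{e:N}, $\nabla_u\ell=-\ip uw\ell$ and $\nabla_\ell\ell=0$. That is,
\begin{equation}\label{e:dl}
\nabla\ell=\ell\wedge w+c\,\ell\otimes\ell,\qquad\Theta=2\,\ell\wedge w .
\end{equation}
The map $\psi=\frac12\nabla\Theta:V\to\so(V)$ is $\n$-equivariant as well. Differentiating $\Theta\,\ell=0$ along $\ell'$ gives
\[
\psi(\ell')\ell=-(\ell\wedge w)(w+c\ell)=|w|^2\ell .
\]
So $B=\psi(\ell')$ lies in $\p$, with $\beta=|w|^2$. Equivariance and \eqref{e:BN} now give $\psi(u)=-\ell\wedge(|w|^2u+B_0u)$ and $\psi(\ell)=0$. For an orthonormal basis $u_a$ of $U$ we obtain
\begin{equation}\label{e:proca}
C^1=2\Big(\psi(\ell')\ell+\psi(\ell)\ell'+\sum_a\psi(u_a)u_a\Big)=2(n-1)|w|^2\ell .
\end{equation}
Thus $C^1=0$ forces $w=0$, i.e.\ $d\theta=0$.

Conversely let $w=0$. Then $\R\ell$, and with it $\n=\ell\wedge\ell^\perp$, defines a parallel subbundle. By \eqref{e:bdd} the curvature $F$ of an invariant connection lies in $\n\otimes\h$. The components of $\nabla F$ are therefore bounded, hence $\n$-equivariant, maps $V\to\n$. Since $\n$ is abelian, they vanish on $\n V=\ell^\perp$. So $\nabla F\in\ell\otimes\n\otimes\h$, and its trace $J$ is zero.
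\end{proof}

For Schr\"odinger spacetimes, \eqref{e:proca} is the massive vector equation of \cite{Son}.

Recall that a {\em plane wave} has a parallel null vector field $\ell$, and a Riemann tensor $\mathcal R$ with $\mathcal R(v,v')=0$ and $\nabla_v\mathcal R=0$ for $v,v'\perp\ell$. The last paragraph of the next proof is close to arguments in \cite{GL,GGRV}.

\begin{cor}\label{c:geom}
A totally Yang--Mills Lorentzian space has constant curvature, or is locally the product of a Lorentzian space of constant curvature and a line, or is locally a plane wave.
\end{cor}

\begin{proof}
If $E=0$, then $\mathcal R$ is $\so(V)$-invariant by Lemma \ref{l:E}, so the curvature is constant. If $\theta$ is a closed unit form, the same lemma gives $\nabla\theta=c(\mu-\theta\otimes\theta)$ with $c$ locally constant. Thus, locally,
\begin{equation}\label{e:warp}
\theta=dt,\qquad\mu=dt^2+e^{2ct}\mu_0 .
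\end{equation}
By the Gauss equation and Lemma \ref{l:E}, $\mu_0$ has constant curvature $k$. The leaves have curvature $ke^{-2ct}$, so homogeneity forces $ck=0$. If $c=0$ we have a product. If $k=0$, then $\mu$ has constant curvature $-c^2$.

If $\theta=\ell=dt$ is null, then $e^{-ct}\ell$ is parallel by \eqref{e:dl}, so $\mathcal R$ vanishes when any argument is $\ell$. Let $u,x,y,z\in U$. Evaluating $N_u\cdot\mathcal R=0$ on $(\ell',x,y,z)$ gives $\mathcal R(u,x,y,z)=0$. Evaluating it on $(\ell',x,\ell',y)$ shows that $\mathcal R(\ell',\cdot,\cdot,\cdot)$ is totally skew on $U$, hence zero there by the Bianchi identity. So $\mathcal R\in\n\otimes\n$. As for $F$ above, $\nabla\mathcal R\in\ell\otimes\n\otimes\n$.
\end{proof}

\subsection{The non-reductive case}

\begin{theorem}\label{t:flat}
For a non-reductive Lorentzian space the following are equivalent:
\begin{enumerate}
\item It is totally Yang--Mills.
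\item It is of type (H) with $\dim Z\le1$.
\item Every invariant connection with compact structure group is flat.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (2) there are no nonzero bounded 2-forms, by Lemma \ref{l:E}. This gives (3), and (3) implies (1).

Assume (1). As in \cite[Lemma 3.1]{FR}, $x\mapsto(x+\kk,\Lambda(x))$ embeds $\g$ as a $K$-submodule of $V\oplus\so(V)$. It is then an $L$-submodule. Suppose $\g\to V$ had a $Q$-equivariant right inverse. Averaging over $L/Q$ would give an $L$-equivariant one, and $G/K$ would be reductive. This excludes compact $L$ (take $Q=1$). It also excludes type (S), where $Q$ acts completely reducibly.

In type (P), Theorem \ref{t:lor} gives $Z=0$ and $w=0$, so $\Lambda(\g)\subset\p$ by \eqref{e:nabla} and \eqref{e:dl}. Choose $x\in\g$ over $\ell'$. Since $[\n,[\n,\p]]=0$, we have $N_{u'}N_ux=-\ip u{u'}(\ell,0)$. Hence
\[
\ell'\mapsto x,\qquad u\mapsto N_ux,\qquad\ell\mapsto(\ell,0)
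\]
is an $\n$-equivariant right inverse with values in $\g$. Only type (H) remains, and $\dim Z\le1$ by Theorem \ref{t:lor}.
\end{proof}

We now describe these spaces explicitly. Let $V_1=\R\ell\oplus U\oplus\R\ell'$ have dimension $m\ge3$, and let $Z$ be $0$ or $\R z$. Adjoin a vector $o\perp V_1$ with $\ip oo=k$, and let $ck=0$. Put
\[
\hat\g=\Lambda^2(V_1\oplus\R o)\oplus Z,\qquad[z,\so(V_1)]=0,\quad[z,o\wedge v]=c\,o\wedge v,
\]
with the bracket \eqref{e:wedge} on bivectors. The first summand is the isometry algebra of a Lorentzian metric $\mu_0$ of constant curvature $k$; for $k=0$ it is the Poincar\'e algebra. If $Z\ne0$, then $\hat\g$ acts by Killing fields of \eqref{e:warp} preserving $dt$, with $z$ combining a translation of $t$ and a homothety of $\mu_0$. The isotropy algebra is $\so(V_1)$, so there are no further such Killing fields.

For $w\in U$ define
\begin{gather*}
\xi=(o+w)\wedge\ell',\qquad\xi_u=[N_u,\xi]=(o+w)\wedge u-\ip uw\,\ell\wedge\ell'\quad(u\in U),\\
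\jj_w=\R\xi\oplus\{\xi_u\mid u\in U\}\oplus\ell\wedge(U\oplus\R o).
\end{gather*}
Suppose $k=-|w|^2$. If $w=0$, then $\jj_w=\n\ltimes(o\wedge V_1)\cong\R^{m-2}\ltimes\R^{1,m-1}$. If $w\neq0$, then $\Pi=\mathrm{span}(o+w,\ell)$ and $\Pi'=\mathrm{span}(o-w,\ell')$ are dual null planes. The elements $\xi$, $\xi_w$, $\ell\wedge(o-w)$ span $\spl(\Pi)\subset\Pi\wedge\Pi'$, and
\[
\jj_w=\spl(\Pi)\ltimes(\Pi\wedge\Pi^\perp)\cong\spl(2,\R)\ltimes\heis(2m-5).
\]
To detect non-reductivity we use that a reductive pair satisfies
\begin{equation}\label{e:red}
[x,\g]\cap\kk=[x,\kk]\qquad\text{for all }x\in\kk .
\end{equation}

\begin{theorem}\label{t:list}
The non-reductive totally Yang--Mills Lorentzian spaces with $K$ connected are exactly those given locally by
\[
\g=\rr\ltimes\jj_w\subset\hat\g,\qquad\kk=(\rr\cap\so(V_1))\ltimes\n,
\]
with the metric $\mu_0$ if $Z=0$ and \eqref{e:warp} otherwise, where:
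\begin{enumerate}
\item $k=-|w|^2$ and $ck=0$;
\item $\rr$ is a subalgebra of $\R\,\ell\wedge\ell'\oplus\so(U\cap w^\perp)\oplus Z$ which projects onto $Z$, and $\rr\cap\so(V_1)\not\subset\so(U)$;
\item $m\ge4$, and either (I) $w\ne0$, or (II) $w=0$ and $Z\not\subset\rr$.
\end{enumerate}
All such data occur.
\end{theorem}

\begin{proof}
Let $G/K$ be of type (H) with $\dim Z\le1$ and $K$ connected. By the proof of Corollary \ref{c:geom}, $\g$ is a subalgebra of some $\hat\g$, with $\g+\so(V_1)=\hat\g$ and $\g\cap\so(V_1)=\kk$. Both $\g$ and $\kk$ are stable under $L\subset SO(V_1)$. The algebra $\kk$ preserves $\R\ell$ and contains an element $x$ with $x\ell\neq0$. By \eqref{e:BN}, $ad_x$ is invertible on $\n$, so $\n=[\n,x]\subset\kk$.

The boosts in $L$ grade $\hat\g$ and $\g$, with
\[
\hat\g_{-1}=(U\oplus\R o)\wedge\ell',\qquad\hat\g_1=\ell\wedge(U\oplus\R o).
\]
Transitivity, together with $\n\subset\kk$ and $\kk\cap\hat\g_{-1}=0$, gives $\g_1=\hat\g_1$ and $\g_{-1}=\R\xi$ for a unique $w\in U$. Hence $\jj_w\subset\g$, and $\g=\rr\oplus\jj_w$ with
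\[
\rr=\g\cap(\R\,\ell\wedge\ell'\oplus\so(U)\oplus Z).
\]
From \eqref{e:wedge},
\[
[\xi_u,\xi]=(k+|w|^2)\,u\wedge\ell'-2\ip uw\,\xi .
\]
This must lie in $\R\xi$, so $k=-|w|^2$. If $w\ne0$, then $c=0$, and $[\rr,\xi]\subset\R\xi$ says that the $\so(U)$-components of $\rr$ kill $w$. This proves (1) and (2).

Conversely, data satisfying (1) and (2) define a transitive subalgebra of $\hat\g$. It acts by complete vector fields on the global model ($AdS_m$, Minkowski space, or \eqref{e:warp} over one of these). Let $G$ be the group it generates and $K$ the identity component of the stabilizer of the base point. Then $G/K$ is of type (H) with the given $Z$. By Theorem \ref{t:flat}, it remains to show that (3) is equivalent to non-reductivity.

The centralizer of $\q$ in $\hat\g$ is $Z$. So if $Z\not\subset\rr$, the invariant vector $z\in V$ has no invariant lift to $\g$, and the pair is non-reductive. Next let $w\ne0$ and $m\ge4$, and take $0\ne y\in U\cap w^\perp$. Then $[N_w,\xi_y]=-|w|^2N_y\in\kk$, whereas $[N_w,\kk]\subset\R N_w$. So \eqref{e:red} fails.

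The remaining pairs are reductive. If $w=0$ and $Z\subset\rr$, an invariant complement is $o\wedge V_1\oplus Z$. If $m=3$, then $\so(U)=0$ and (2) forces $Z\subset\rr$. For $w\ne0$ a complement is then $\spl(\Pi)\oplus Z$, since $\spl(\Pi)$ is an ideal of $\so(2,2)$ complementary to $\so(V_1)$.
\end{proof}

This completes the proof of Theorem \ref{t:mainlor}.

\section{Non-reductive homogeneous spaces of dimension 4}

In this section $K$ is connected. We use the bases $e_i$ of the Fels--Renner algebras given in \cite[Tables 1, 2]{The}. There $e_1,\dots,e_4$ span a complement $\s$, and the remaining $e_i$ span $\kk$. The dual basis is $\omega^i$, and $\omega^{ij}=\omega^i\wedge\omega^j$, etc. We write $f$ for the metric parameter called $d$ in \cite{The}. In all cases $a\ne0$.

\subsection{Yang--Mills connections}

Each basis element of $\kk$ acts on $\g$ with real eigenvalues, so $(\g^*)_b$ is the annihilator of $[\kk,\g]$. By \eqref{e:bdd}, a Wang map vanishes on $[\kk,\g]$, and hence its image commutes with $W(\kk)$. This gives the second column of Table \ref{tab}, in agreement with \cite[Table 3]{The}.

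\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
$\begin{array}{|c|l|l|}\hline
G/K&\text{Wang maps }(X,Y,T\in\h)&\text{Yang--Mills iff}\\\hline\hline
A1&X\omega^2+Y\omega^4&[X,Y]=0,\quad fX=0\\
A2&X\omega^3+Y\omega^4&[X,Y]=0,\quad(\alpha-1)(2\alpha-1)X=0\\
A3&X\omega^4+Y\omega^3&[X,Y]=0\\
A4,\ B2&X\omega^2&X=0\\
A5&X(\omega^1+\omega^5)&\text{always}\\
B1&X\omega^2+Y\omega^3&[X,Y]=0,\quad fX=cY\\
B3&X\omega^2+T\omega^6,\quad[X,T]=0&\text{always}\\\hline
\end{array}$
\medskip
\caption{Invariant Yang--Mills connections for compact $H$}\label{tab}
\end{table}

\begin{theorem}\label{t:four}
The invariant Yang--Mills connections over the 4-dimensional non-reductive spaces are those of Table \ref{tab}. All have abelian holonomy algebra. The totally Yang--Mills classes are exactly A5 and B3.
\end{theorem}

\begin{proof}
The rows A4, A5, B2 and B3 are computed in \cite[Table 4]{The}, and that computation does not use semi-simplicity. For the others we solve $d_W{*F}=0$. On $K$-basic forms $d_W=d+[W,\cdot]$, and it suffices to evaluate on $\s$ \cite[\S2]{The}. All forms below are restricted to $\s$.

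Put $\tau=ad_Y$, and write $\sim$ for equality up to a nonzero constant. For a null covector $\ell$ and $\beta\perp\ell$ we have $*(\ell\wedge\beta)=\pm\ell\wedge*_2\beta$, where $*_2$ is the Hodge star of the plane $\ell^\perp/\R\ell$.

\begin{itemize}
\item A1 case: Here $\ell=\omega^2$, and the plane has metric $-2a(\omega^1)^2+2a\omega^1\omega^4+f(\omega^4)^2$. Up to a common factor, $*_2$ sends $\omega^1,\omega^4$ to $a\omega^1+f\omega^4$, $2a\omega^1-a\omega^4$. Also $d\omega^1=d\omega^4=0$ and $d\omega^2=-2\omega^{12}$. So $F=\omega^2\wedge(2X\omega^1-\tau X\omega^4)$, and
\begin{align*}
*F&\sim2a(\tau-1)X\,\omega^{12}+(a\tau+2f)X\,\omega^{24},\\
d_W{*F}&\sim(a\tau^2-2a\tau-2f)X\,\omega^{124}.
\end{align*}

\item A2 case: Here $\ell=\omega^3$ and the plane has metric $a(\omega^2)^2+f(\omega^4)^2$, so $*\omega^{34}\sim\omega^{23}$. Also $d\omega^2=-\alpha\omega^{24}$, $d\omega^3=(1-\alpha)\omega^{34}$ and $d\omega^4=0$. So $F=-(\tau+\alpha-1)X\,\omega^{34}$, and
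\[
d_W{*F}\sim(\tau+2\alpha-1)(\tau+\alpha-1)X\,\omega^{234}.
\]

\item A3 case: Here $\ell=\omega^4$ and the plane has metric $a(\omega^2)^2+b(\omega^3)^2$, so $*\omega^{34}\sim\omega^{24}$. Also $d\omega^2=-\omega^{23}$ and $d\omega^3=d\omega^4=0$. So $F=\tau X\,\omega^{34}$, and
\[
d_W{*F}\sim(\tau+1)\tau X\,\omega^{234}.
\]
\end{itemize}
The operator $\tau$ is skew for a definite inner product, and none of these three polynomials has a nonzero purely imaginary root. Each equation therefore forces $\tau X=0$, after which only the constant term remains.

In the B1 case, $d\omega^2=-2\omega^{12}$ and $d\omega^3=-\omega^{13}-\omega^{24}$. The metric is $\mu=2\eta\,\omega^3+2\zeta\,\omega^2$, where
\[
\eta=a\omega^1+c\omega^2+\tfrac f2\omega^3,\qquad\zeta=a\omega^4+\tfrac b2\omega^2 .
\]
Choose the orientation for which $\omega^{23}$ is self-dual. Then
\[
\eta\wedge\omega^2=a\omega^{12}-\tfrac f2\omega^{23},\qquad
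\eta\wedge\omega^3-\zeta\wedge\omega^2=a(\omega^{13}+\omega^{24})+c\,\omega^{23}
\]
are anti-self-dual. The self-dual part of $F=-2X\omega^{12}-Y(\omega^{13}+\omega^{24})+[X,Y]\omega^{23}$ is thus
\[
F^+=a^{-1}\big(a[X,Y]-fX+cY\big)\,\omega^{23}.
\]
Now $d\omega^{23}=-3\omega^{123}$ and $[W,F^+]=0$, and $d_W{*F}=2d_WF^+$ by the Bianchi identity. For any Lie algebra $\h$, the Yang--Mills equation is therefore
\begin{equation}\label{e:B1}
a[X,Y]=fX-cY .
\end{equation}
For compact $H$ the two sides are orthogonal, so both vanish.

In every row, a Yang--Mills $W$ has abelian image. This image contains the holonomy algebra \cite[II.11]{KN}. Taking $H=SU(2)$ shows that the six classes other than A5 and B3 are not totally Yang--Mills.
\end{proof}

\subsection{Arbitrary structure groups}\label{s:groups}

The equation $d_W{*F}=0$ makes sense for any Lie group $H$.

\begin{theorem}\label{t:groups}
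Let $H$ be any Lie group. All invariant connections on all homogeneous principal $H$-bundles are Yang--Mills
\begin{enumerate}
\item over a space of class A5, iff $\h$ has no non-abelian 2-dimensional subalgebra, in which case they are unique and flat;
\item over a space of class B3, iff $[T,[T,X]]=0$ implies $[X,[X,T]]=0$ for all $X,T\in\h$.
\end{enumerate}
A semi-simple $\h$ satisfies either condition iff it is compact.
\end{theorem}

\begin{proof}
In both classes $\kk$ acts faithfully on $V$ by real triangular matrices. So $K$ is simply connected, and every homomorphism $\kk\to\h$ integrates. The condition in (1) says that no $ad_X$ has a nonzero real eigenvalue. Put $W_i=W(e_i)$.

For A5, $ad_{e_5}=\mathrm{diag}(0,2,-2,0,0,-2,-2)$. The other nonzero brackets with $\kk$ are
\begin{gather*}
[e_1,e_6]=2e_3,\quad[e_2,e_6]=e_5-e_1,\quad[e_4,e_6]=-e_7,\\
[e_1,e_7]=-e_7,\quad[e_2,e_7]=e_4,\quad[e_4,e_7]=-e_3 .
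\end{gather*}
If the condition holds, then $W_2=W_3=W_6=W_7=0$, and hence $W_4=0$ and $W_1=W_5$. So $W=\lambda_*(e_5)(\omega^1+\omega^5)$, which is flat. If it fails, choose $X$ and $T\ne0$ with $[X,T]=2T$. Then $W=X(\omega^1+\omega^5)+T\omega^2$ is a Wang map with $F=2T\omega^{12}$. The metric is $2a(\omega^1)^2+2a\omega^2\omega^3+a(\omega^4)^2$, so $*\omega^{12}\sim\omega^{24}$. As $d\omega^{24}=\omega^{124}$, we get $d_W{*F}\sim(T+[X,T])\,\omega^{124}\ne0$.

For B3, the nonzero brackets with $\kk$ are
\[
[e_1,e_5]=-2e_5,\quad[e_2,e_5]=e_1,\quad[e_3,e_5]=[e_1,e_6]=-e_4,\quad[e_2,e_6]=e_3 .
\]
The Wang maps with $W_5=0$ are therefore exactly
\[
W=X\omega^2+[X,T]\omega^3+T\omega^6,\qquad[T,[T,X]]=0 .
\]
On $\s$, the brackets and the metric are those of B1 with $c=f=0$. By \eqref{e:B1}, such a $W$ is Yang--Mills iff $[X,[X,T]]=0$. So the condition in (2) is necessary. It rules out $[X,T]=T\neq0$, hence forces $W_5=0$, and so it is sufficient.

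Compact algebras satisfy both conditions. A non-compact semi-simple algebra contains $\spl(2,\R)$ and satisfies neither.
\end{proof}

\section{Non-reductive homogeneous spaces of higher dimension}\label{s:ex}

In a signature $(p,q)$, $p$ counts the negative directions, and $1\le p\le q$. Let $\VV=\Pi\oplus U_1\oplus\Pi'$. Here $\Pi=\mathrm{span}(a_1,a_2)$ and $\Pi'=\mathrm{span}(b_1,b_2)$ are null planes with $\ip{a_i}{b_j}=\delta_{ij}$, and $U_1$ is nondegenerate and orthogonal to both. The stabilizer of $\Pi$ in $\so(\VV)$ is the parabolic subalgebra $(\mathfrak{gl}(\Pi)\oplus\so(U_1))\ltimes\uu$, with nilradical $\uu=\Pi\wedge\Pi^\perp$.

\subsection{Open orbits in quadrics}

These models are variants of the Schr\"odinger cosets of \cite{SYY,DL}. Let $n\ge4$, and let $U_1$ have signature $(p-1,q-2)$. The quadric $\ip vv=-1$ has signature $(p,q)$ and curvature $-1$. Put
\[
o=b_1-\tfrac12a_1,\qquad w=b_1+\tfrac12a_1,\qquad U=\R w\oplus U_1 .
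\]
For a line $\rr\subset\R\,a_2\wedge b_2\oplus\so(U_1)$, let $G\subset SO(\VV)$ be the connected group with Lie algebra $\g=\rr\oplus\spl(\Pi)\oplus\uu$. Let $K$ be the identity component of the stabilizer of $o$.

For $y\in U_1$, the elements $a_1\wedge y$, $a_1\wedge a_2$, $a_1\wedge b_2$, $a_1\wedge b_1-a_2\wedge b_2$ of $\g$ send $o$ to $y,a_2,b_2,w$. So the orbit of $o$ is open, and counting dimensions gives $\kk=\rr\oplus a_2\wedge U$. For $x=a_2\wedge w$ we have $[x,a_1\wedge y]=-a_2\wedge y\in\kk$, while $[x,\kk]\subset\R x$. By \eqref{e:red}, $G/K$ is non-reductive.

\begin{example}\label{e:A5}
Take $\rr=\R\,a_2\wedge b_2$. Then $\kk$ is spanned by elements with real eigenvalues, so it kills all bounded tensors. A vector killed by $\rr$ lies in $U$, and a 2-form killed by $\rr$ lies in $\rr\oplus\so(U)$. In neither space is a nonzero element killed by all of $a_2\wedge U$. Invariant connections are therefore unique and flat. They exist for the nontrivial homomorphisms $\lambda(k)=\exp(\log\det(k|_\Pi)\,X)$, $0\ne X\in\h$, because these extend to $G$.
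\end{example}

\begin{example}\label{e:counter}
Let $n\ge5$ and $\rr=\R\,y_1\wedge y_2$, with $y_1,y_2\in U_1$ orthogonal and non-null. Then $G$ acts on $\Pi^\perp/\Pi$ through a circle or a line. If $\dim H>0$, this yields a homomorphism $\chi$ from $G$ onto a circle $\exp(\R X)\subset H$, and $\lambda=\chi|_K$ is nontrivial.

The element $a_1\wedge a_2$ is central in $\g$, so it defines a nonzero invariant Killing 1-form $\vartheta$. The Wang map $\chi_*+X\vartheta$ has curvature $X\,d\vartheta$. By the Killing identity $\nabla^i\nabla_i\vartheta=-\mathrm{Ric}(\vartheta)$, its current is $2(n-1)X\vartheta\ne0$.
\end{example}

\subsection{Arbitrary holonomy}

\begin{example}\label{e:hol}
Let $p\ge2$ and $n\ge5$. Let $U_1\ne0$ have signature $(p-2,q-2)$, so that $\VV$ has signature $(p,q)$. The group $\exp(\uu)\ltimes\Pi^\perp$ of affine isometries preserves the functions $x^i=\ip{a_i}\cdot$ and is transitive on their common level sets. Let $S\subset GL(\Pi)$ be the positive diagonal group. Then
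\[
G=(S\ltimes\exp\uu)\ltimes\Pi^\perp\quad\text{is transitive on}\quad M=\{x^1>0,\ x^2>0\}\subset\VV .
\]
Taking linear parts identifies the stabilizer $K$ of $b_1+b_2$ with $\exp\uu$. For $0\ne y\in U_1$, the element $x=(a_1-a_2)\wedge y$ lies in $\kk$, and $[\mathrm{id}_\Pi,x]=x$. Since $\kk$ is nilpotent, $x\notin[x,\kk]$. By \eqref{e:red}, $G/K$ is non-reductive.

The bounded 2-forms are the $\uu$-invariants in $\so(\VV)$. As $n\ge5$, the complexified adjoint module is irreducible. By highest weight theory its $\uu$-invariants form an irreducible module over the Levi factor. They contain $\Lambda^2\Pi$, so they equal it. The curvature $F$ of an invariant connection is thus a section of the parallel subbundle $\Lambda^2\Pi\otimes Ad(P_\lambda)$. For $v\in\Pi^\perp$ the Bianchi identity reduces to $\nabla_vF=0$. Hence $\nabla F\in\Pi^{\otimes3}\otimes\h$, and $J=0$ because $\Pi$ is null. So $G/K$ is totally Yang--Mills.

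Now let $H$ be connected, compact and semi-simple. Then $\h$ is generated by two elements $X_1,X_2$ \cite{Kur}. The potential
\[
X_1\frac{dx^1}{x^1}+X_2\frac{dx^2}{x^2}
\]
defines an invariant connection on $M\times H$. Its holonomy algebra contains the values of the curvature and of its iterated covariant derivatives \cite[II.10]{KN}. It therefore contains the ideal generated by $[X_1,X_2]$. That ideal has abelian quotient, so it is $\h$, and the holonomy group is $H$.
\end{example}

\begin{proof}[Proof of Theorem \ref{t:range}]
Part (1) is Example \ref{e:A5}. In (2) and (3), Theorem \ref{t:flat} excludes $p=1$, and Example \ref{e:hol} covers $p\ge2$, $n\ge5$. In signature $(2,2)$, class B3 provides an example for (2), and Theorem \ref{t:four} shows that there is none for (3). In (4), Example \ref{e:counter} covers $n\ge5$. For $n=4$, Table \ref{tab} shows that $W|_\kk\ne0$ only in the totally Yang--Mills classes.
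\end{proof}

\subsection{Universal connections and sharpness of the criterion}

\begin{example}\label{e:univ}
The product of a space of class A5 with $S^2=SO(3)/SO(2)$ is a non-reductive Lorentzian 6-manifold. Its space $E$ is the cotangent plane of $S^2$. Let $\lambda_r:K\to SO(3)$ be trivial on the first factor and send a rotation by $t$ to a rotation by $rt$. For odd $r$ the bundle $P_{\lambda_r}$ is topologically nontrivial. It carries the pullback of a monopole connection, which is invariant and not flat.

For $r=3$ we have $\Hom_K(V,\h)=0$. The Euler--Lagrange expression of a $G$-invariant Lagrangian, evaluated on the monopole, is an invariant tensor which the metrics identify with an element of this space. So the monopole is universal, and this answers (Q3).

For $r=1$, $\lambda_r$ is the module $T_1$ of Definition \ref{d:test}, and the cubic term of \eqref{e:J} is not identically zero. So the answer to (Q2) remains negative if ``nontrivial'' is meant topologically.
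\end{example}

\begin{remark}\label{r:indep}
Each of the four parts of Theorem \ref{t:main}(3) can fail while the others hold. The condition on $E$ alone fails for the translation group of the Euclidean plane. The condition $C^1=0$ alone fails for A4. By \eqref{e:B1}, $C^2=0$ alone fails for B1 with $c=f=0$.

For $C^0$, take $G=SL(2,\C)$ and $K=\{\mathrm{diag}(e^t,e^{-t})\mid t\in\R\}$. Write the Maurer--Cartan form as $\left(\begin{smallmatrix}\eta&\beta\\\gamma&-\eta\end{smallmatrix}\right)$, and put
\[
\mu=(\mathrm{Im}\,\eta)^2+\mathrm{Re}(e^{i\pi/4}\beta\gamma).
\]
Then $E$ is spanned by $\theta=\mathrm{Im}\,\eta$, and we may take $\kappa=\mathrm{Re}\,\eta$. So $R+i\Theta=-\beta\wedge\gamma$. For the complex-bilinear extension of $\mu$, this form is orthogonal to its conjugate, and its square is nonzero and purely imaginary. Hence $\ip\Theta\Theta=0\ne\ip R\Theta$. The proof of \eqref{e:space} does not use the signature, and it gives $C^1=0$ and $C^0\ne0$.
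\end{remark}

\section{Conclusions}

We have characterized, in all dimensions and signatures, the homogeneous spaces over which every invariant connection with compact structure group is Yang--Mills. The contrast between the classes A5 and B3 found in \cite{The} is explained by their signatures: flatness is forced on non-reductive Lorentzian examples, and in no other indefinite signature. That a nontrivial bundle forces the Yang--Mills equations is special to dimension 4. Two problems remain open.
\begin{enumerate}
\item For $p\ge2$ and $n\ge5$ we have a criterion but no list. A list for all $p$ seems out of reach, since the proof that Example \ref{e:hol} is totally Yang--Mills works for a null $\Pi$ of any dimension $\ge2$ and any $S\subset GL(\Pi)$ with an open orbit in $\Pi^*$. The case $p=2$ may be tractable.
\item Over a space which is not totally Yang--Mills, one would like to describe the zeros of \eqref{e:J}, as Theorem \ref{t:four} does in dimension 4.
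\end{enumerate}

\end{document}
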